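\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exem}[theo]{Example}
\newtheorem{rem}[theo]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\mult}{mult}

\title{\sc A Short Proof of Abuaf's Theorem on Multiplicities of the Dual Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X\subset\PP^N$ be an irreducible complex projective variety and let $L$ be a linear space. Suppose that a hyperplane through $L$ is tangent to $X$ at a point outside the contact locus and the shadow of $L$. We show that its multiplicity on the dual variety $X^*$ exceeds that of a general hyperplane through $L$. For a general such hyperplane, this statement is due to Abuaf. Our proof compares the two iterated limits of a single two-parameter family. It uses only reflexivity and textbook facts, and it is the same whatever the codimension of $X^*$.
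\end{abstract}

\section{Introduction}

\subsection{Jumps of Multiplicity in the Dual Variety}

We work over $\CC$. Throughout, $X\subsetneq\PP^N$ is an irreducible projective variety, $X^*$ is its dual, and $\delta=\operatorname{codim}X^*-1$ is its dual defect. We fix a linear space $L\subsetneq\PP^N$ and write $L^\perp$ for the space of hyperplanes through $L$. Let $m_L$ be the multiplicity of $X^*$ at a general point of $L^\perp$, a point outside $X^*$ having multiplicity $0$.

By Bertini's theorem, a member of $L^\perp$ which is tangent to $X$ away from $L$ is special. One would like the multiplicity of $X^*$ to detect this. Lines on $X$ can prevent it from doing so.

\begin{exem}[{\cite[Example 1.1.1]{Ab}}]
Take for $X$ the smooth cubic scroll in $\PP^4$ and for $L$ its directrix. Every point of $L^\perp$ is a double point of $X^*$, although each tangent plane of $X$ lies in some member of $L^\perp$. Here $X$ is swept out by lines meeting $L$.
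\end{exem}

The following notions of \cite{Ab} isolate this obstruction. Let $I(X)\subset\PP^{N*}\times\PP^N$ be the conormal variety, that is, the closure of the set of pairs $(H,x)$ with $x\in X_{smooth}$ and $T_{X,x}\subset H$. Let $q$ and $p$ be its projections to $\PP^{N*}$ and $\PP^N$.

\begin{defi}
The \textbf{\emph{contact locus}} $\Tan(L,X)$ is the union of the sets $p(F)$, where $F$ runs over the irreducible components of $q^{-1}(L^\perp)$ with $q(F)=L^\perp$. For a hyperplane $H$, this gives $\Tan(H,X)=p(q^{-1}(H))$.

The \textbf{\emph{shadow}} $\Sh_X(L)$ is the closure of the union of the $(\delta+1)$-planes $M\subset X$ for which $\dim(M\cap\Tan(L,X))=\delta$.
\end{defi}

Our purpose is to prove the main theorem of \cite{Ab}, which is Theorem 1.1.5 there.

\begin{theo}\label{main}
Let $x$ be a smooth point of $X$ outside $\Tan(L,X)\cup\Sh_X(L)$. Then every hyperplane $H$ containing $\langle L,T_{X,x}\rangle$ satisfies
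$$\mult_H X^*>m_L.$$
\end{theo}

\begin{rem}
The statement in \cite{Ab} concerns a non-degenerate $X$ and a general $H$; neither restriction is needed. On the other hand, it omits the condition $x\notin\Tan(L,X)$, and is literally false without it. Indeed, let $X$ be a smooth plane conic and $L=T_{X,x}$. The shadow is empty and $\langle L,T_{X,x}\rangle=L$, so the two multiplicities coincide.

The contact locus must therefore be counted as part of the shadow, and this is our only correction. The proof in \cite{Ab} uses the condition tacitly, at the point where it concludes that $k\geq0$. The condition holds whenever $x\notin L$, as is the case in the abstract and in Corollary 1.1.6 of that paper (see Section \ref{secCor}).
\end{rem}

We obtain Theorem \ref{main} from a more precise result, in which $x$ may be a singular point.

\begin{theo}\label{precise}
Let $H\supset L$ be a hyperplane with $\mult_HX^*\leq m_L$, and let $x\in\Tan(H,X)$. Then there is a $\delta$-plane $P\subset\Tan(L,X)$ such that
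$$\langle x,P\rangle\subset\Tan(H,X).$$
\end{theo}

\subsection{Earlier Work}

The argument of \cite{Ab} first projects $X^*$ onto a hypersurface. It then combines Hironaka's results on normal flatness, the Lagrangian specialization principle, the L\^e--Teissier description of limits of tangent hyperplanes by polar varieties \cite{LT}, and the generic validity of Whitney's condition (a). An erratum \cite{AbErr} gives a counterexample to a proposition used in the published proof, and recovers the theorem under additional hypotheses. I know the erratum only from its abstract, and I know of no other proof of the theorem. No result of \cite{Ab} or \cite{AbErr} is used in the proofs below.

We keep Abuaf's idea of comparing the tangent cone of $X^*$ at $H$ with the tangent cones at nearby points of $L^\perp$. The projection and the four tools just listed are replaced by three short lemmas, which we prove in full, and a dimension count.

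The ideas behind these lemmas are classical. Lemma \ref{secant} is a form of the link between equimultiplicity and normal or relative tangent cones, for which see Hironaka \cite{Hi}, Kato \cite{Ka} and Lipman \cite{Li}. Lemma \ref{forms} is the computation underlying Lagrangian specialization \cite{Kl1,Sa,LT}, written for forms of any degree so that it can be iterated. Lemma \ref{fibres} is familiar from proofs of reflexivity. The set called $A$ below comes from the specialization to the tangent cone studied in \cite{LT}. The contribution of this note is to obtain the theorem directly from one family, by letting its two parameters tend to zero in either order.

\medskip

Section \ref{secProof} contains the proofs of both theorems, and Section \ref{secCor} draws a consequence.

\section{Proof of the Main Theorem}\label{secProof}

Let $E\cong\CC^{N+1}$ be the space of linear forms on $\PP^N$. Let $Y\subset E$ be the affine cone over $X^*$, of dimension $d=N-\delta$. For $y\neq0$ we have $\mult_yY=\mult_{[y]}X^*$. Tangent spaces and tangent cones of subvarieties of $E$ are placed at the origin. A vector subspace $T\subset E$ has a zero locus $T^\perp\subset\PP^N$, of dimension $N-\dim T$. For $R\subset E\times\PP^N$, we write $R_y\subset\PP^N$ for the fibre over $y$. Fibres and intersections are taken as sets. Limits refer to the classical topology, in which a constructible set has the same closure as in the Zariski topology.

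Put
$$I=\overline{\{(y,z)\ :\ y\in Y_{smooth},\ z\in(T_yY)^\perp\}}\subset E\times\PP^N.$$
This variety is irreducible of dimension $N$, and its fibres over $Y_{smooth}$ are $\delta$-planes. The reflexivity theorem \cite{Kl2} says that $X$ and $X^*$ have the same conormal variety. Hence
$$I_h=\Tan(H,X)\quad\text{whenever $h\neq0$ is an equation of $H$.}$$

The plan is to magnify $I$ by the factor $1/t$ around a point $h+s\ell$ which moves in the cone over $L^\perp$.
\begin{itemize}
\item Setting $s=0$ and then letting $t\to0$ gives a set $A$ whose fibres lie in $\Tan(H,X)$.
\item Letting $t\to0$ and then $s\to0$ gives a set $B$. The hypothesis on multiplicities ensures that $B_\xi$ contains a $\delta$-plane of $\Tan(L,X)$ whenever $A_\xi$ is not empty.
\item The same $1$-form vanishes on $A$ and on $B$. This forces a general fibre $A_\xi$ to be a linear space containing $B_\xi$.
\end{itemize}

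\subsection{Multiplicities and Limits of Secants}

The tangent cone $C_yY$ at a point $y\in Y$ has dimension $d$. Let $K\subset E$ be an affine subspace of codimension $d$ through $y$. When $y$ is isolated in $Y\cap K$, we denote the local intersection number by $i_y(Y,K)$. We use two of its standard properties (see \cite[\S\S10--12]{Ch}, and also \cite[\S12.4]{Fu} for the first).
\begin{itemize}
\item[(M1)] If $y$ is isolated in $Y\cap K$, then $i_y(Y,K)\geq\mult_yY\geq1$. If $(K-y)\cap C_yY=\{0\}$, then $y$ is isolated and $i_y(Y,K)=\mult_yY$.
\item[(M2)] Let $y$ be isolated in $Y\cap K$, and let $\Omega$ be a small enough ball around $y$. For every affine subspace $K'$ of codimension $d$ close enough to $K$, the set $Y\cap K'\cap\Omega$ is finite and the intersection numbers at its points add up to $i_y(Y,K)$.
\end{itemize}

\begin{lem}\label{secant}
Let $y_i$ and $y_i'$ be sequences in $Y$ tending to $h$, with $\mult_{y_i}Y\geq\mult_hY$. Suppose that $\xi_i=(y_i'-y_i)/t_i$ tends to $\xi$, for some $t_i\in\CC^*$. Then $\xi\in C_hY$.
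\end{lem}

\begin{proof}
Suppose that $\xi\notin C_hY$; in particular $\xi\neq0$. A general vector subspace $K_0\oplus\CC\xi$ of codimension $d$ containing $\xi$ then meets $C_hY$ only at $0$. By (M1), the space $K=h+(K_0\oplus\CC\xi)$ satisfies $i_h(Y,K)=\mult_hY$.

The spaces $K_i=y_i+(K_0\oplus\CC\xi_i)$ tend to $K$. For large $i$, the points $y_i$ and $y_i'$ are distinct and lie in $Y\cap K_i\cap\Omega$. By (M2) and (M1), we get $\mult_hY\geq\mult_{y_i}Y+1$, a contradiction.
\end{proof}

\subsection{Specialization of Differential Forms}

We say that a differential form on a smooth variety \emph{vanishes on} an irreducible subvariety $T$ if its pull-back to $T_{smooth}$ is zero. It is enough to check this on a non-empty open subset of $T_{smooth}$.

\begin{lem}\label{forms}
On a smooth variety, let $\omega$ be a regular form of any degree and let $t$ be a regular function. Let $Z$ be an irreducible subvariety on which $t$ is not constant. If $\omega\wedge dt$ vanishes on $Z$, then $\omega$ vanishes on every irreducible subvariety $T$ of $Z\cap\{t=0\}$.
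\end{lem}

\begin{proof}
Let $\nu:\widetilde Z\to Z$ be the normalization of the blow-up of $Z$ along $T$. Some component $D$ of the divisor $\nu^{-1}(T)$ dominates $T$. By normality, $\widetilde Z$ is smooth at a general point of $D$. Near such a point there is an analytic coordinate $u$ with $D=\{u=0\}$ and $t\circ\nu=u^k$, where $k\geq1$.

The hypothesis gives $ku^{k-1}\,\nu^*\omega\wedge du=0$. Hence $\nu^*\omega\wedge du=0$, so $\nu^*\omega$ vanishes on $D$. Since $D\to T$ is generically a submersion, $\omega$ vanishes on $T$.
\end{proof}

Take dual coordinates $\xi_j$ on $E$ and $z_j$ on $\PP^N$, and consider on $E\times\PP^N$ the form
$$\alpha=\sum_{j=0}^N z_j\,d\xi_j.$$
It is regular on each standard chart $\{z_k=1\}$. A change of chart multiplies it by a unit, so statements about its vanishing can be checked chart by chart. By the definition of $I$, it vanishes on $I$. We call a closed subset $R\subset E\times\PP^N$ \textbf{\emph{isotropic}} if $\alpha$ vanishes on every irreducible subvariety of $R$.

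\begin{lem}\label{fibres}
Let $R$ be isotropic and let $U\subset E$ be an irreducible closed subvariety. Then $R_\xi\subset(T_\xi U)^\perp$ for general $\xi\in U$.
\end{lem}

\begin{proof}
Only the components of $R\cap(U\times\PP^N)$ which dominate $U$ meet a general fibre. Let $R'$ be one of them. At a general point $(\xi,z)$ of $R'$, the tangent space of $R'$ maps onto $T_\xi U$. The vanishing of $\alpha$ there means that $z\in(T_\xi U)^\perp$. By continuity, this holds at every point of $R'$ over $U_{smooth}$.
\end{proof}

\subsection{The Two Iterated Limits}

\begin{proof}[Proof of Theorem \ref{precise}]
Let $\Lambda\subset E$ be the space of forms vanishing on $L$, and let $h\in\Lambda$ be an equation of $H$. Since $x\in I_h$, we have $1\leq\mult_hY\leq m_L$, and so $\Lambda\subset Y$. By the definition of the contact locus, $I_y\subset\Tan(L,X)$ for general $y\in\Lambda$. Fix a general $\ell\in\Lambda$. For all but finitely many $s\in\CC$, hence for all small $s\neq0$, we then have
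\begin{equation}\label{general}
\mult_{h+s\ell}Y\geq\mult_hY\qquad\text{and}\qquad I_{h+s\ell}\subset\Tan(L,X).
\end{equation}
The inequality also holds, trivially, for $s=0$.

In $\CC^2\times E\times\PP^N$, consider
$$Z^\circ=\{(s,t,\xi,z)\ :\ t\neq0,\ (h+s\ell+t\xi,\,z)\in I\}\ \cong\ \CC\times\CC^*\times I.$$
Let $Z$ be the closure of $Z^\circ$, and let $Z'\subset Z$ be the closure of $Z^\circ\cap\{s=0\}$. They are irreducible, of dimensions $N+2$ and $N+1$. Let $Z''$ be the union of the components of $Z\cap\{t=0\}$ on which $s$ is not constant. As $I$ is closed,
\begin{equation}\label{closed}
(s,0,\xi,z)\in Z\quad\Longrightarrow\quad z\in I_{h+s\ell}.
\end{equation}

We identify $\{s=t=0\}$ with $E\times\PP^N$. The point $(0,t,0,x)$ lies in $Z'$ for all $t\neq0$, hence also for $t=0$. We may therefore define
\begin{align*}
A&=\text{an irreducible component of $Z'\cap\{t=0\}$ containing $(0,x)$},\\
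B&=Z''\cap\{s=0\}.
\end{align*}
We have $\dim A=N$, and all fibres $A_\xi$ lie in $\Tan(H,X)$ by \eqref{closed}. Let $U$ be the image of $A$ in $E$. It is closed and irreducible.

\medskip
\noindent\textbf{Step 1.} \emph{The sets $A$ and $B$ are isotropic.}

Write $y=h+s\ell+t\xi$. Since $\alpha$ vanishes on $I$, the form
$$\sum z_j\,dy_j=\ell(z)\,ds+\xi(z)\,dt+t\,\alpha$$
vanishes on $Z^\circ$ and on $Z^\circ\cap\{s=0\}$. It follows that $\alpha\wedge dt$ vanishes on $Z'$, so $A$ is isotropic by Lemma \ref{forms}.

It also follows that $\alpha\wedge ds\wedge dt$ vanishes on $Z$. By Lemma \ref{forms}, the form $\alpha\wedge ds$ vanishes on each component of $Z''$. The same lemma, applied to these components and to the function $s$, shows that $B$ is isotropic.

\medskip
\noindent\textbf{Step 2.} \emph{For every $\xi\in U$, the set $B_\xi\cap\Tan(L,X)$ contains a $\delta$-plane.}

Let $G$ be the image of $Z$ in $\CC^2\times E$. It is the closure of
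$$\{(s,t,\xi)\ :\ t\neq0,\ h+s\ell+t\xi\in Y\}\ \cong\ \CC\times\CC^*\times Y,$$
so it is irreducible of dimension $d+2$. A general fibre of $Z\to G$ is a $\delta$-plane. Since the Grassmannian is compact, every fibre contains a $\delta$-plane.

A point of $G\cap\{s=t=0\}$ is a limit of points $(s_i,t_i,\xi_i)$ of the displayed set. By \eqref{general}, Lemma \ref{secant} applies to $y_i=h+s_i\ell$ and $y_i'=y_i+t_i\xi_i$ for large $i$. Thus $G\cap\{s=t=0\}$ is contained in $C_hY$, and has dimension at most $d$. Every component of $G\cap\{t=0\}$ has dimension $d+1$, so none of them lies in $\{s=0\}$.

Now let $\xi\in U$, so that $(0,0,\xi)\in G$. By the previous paragraph, this point is a limit of points $(s_i,0,\xi_i)\in G$ with $s_i\neq0$. Choose $\delta$-planes $P_i$ with
$$\{(s_i,0,\xi_i)\}\times P_i\subset Z.$$
For large $i$ these sets lie in $Z''$, because $s$ takes only finitely many values on the other components of $Z\cap\{t=0\}$. For large $i$ we also have $P_i\subset\Tan(L,X)$, by \eqref{closed} and \eqref{general}. A subsequence of the $P_i$ converges, and its limit lies in $B_\xi\cap\Tan(L,X)$.

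\medskip
\noindent\textbf{Step 3.} \emph{Comparison of the fibres.}

Let $\xi\in U$ be general. By Step 1 and Lemma \ref{fibres}, both $A_\xi$ and $B_\xi$ lie in the linear space $(T_\xi U)^\perp$, of dimension $N-\dim U$. Since $\dim A=N$, the fibre $A_\xi$ has this dimension too. Therefore
$$B_\xi\subset(T_\xi U)^\perp=A_\xi\subset\Tan(H,X).$$

As $A$ is irreducible, $(0,x)$ is a limit of points $(\xi_i,x_i)\in A$ with $\xi_i$ general in this sense. Step 2 provides $\delta$-planes $Q_i\subset B_{\xi_i}\cap\Tan(L,X)$. The linear space $A_{\xi_i}$ contains $x_i$ and $Q_i$, so $\langle x_i,Q_i\rangle\subset\Tan(H,X)$. Along a subsequence, the $Q_i$ tend to a $\delta$-plane $P\subset\Tan(L,X)$. Each point of $\langle x,P\rangle$ is then a limit of points of the spaces $\langle x_i,Q_i\rangle$, and so it lies in $\Tan(H,X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $T_{X,x}\subset H$, we have $x\in\Tan(H,X)$. Suppose that $\mult_HX^*\leq m_L$, and let $P$ be given by Theorem \ref{precise}. As $x\notin\Tan(L,X)$, the linear space $M=\langle x,P\rangle\subset X$ has dimension $\delta+1$. Its closed subset $M\cap\Tan(L,X)$ contains $P$ and misses $x$, so it has dimension exactly $\delta$. Hence $x\in\Sh_X(L)$, contrary to the hypothesis.
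\end{proof}

\section{A Corollary}\label{secCor}

\subsection{Tangency away from $L$}

We end with a criterion which does not mention the shadow or the contact locus of $L$.

\begin{cor}
Let $H\supset L$ be a hyperplane and let $x\in\Tan(H,X)\setminus L$. Suppose that no line contained in $\Tan(H,X)$ passes through $x$ and meets $L$. Then $\mult_HX^*>m_L$.
\end{cor}

\begin{proof}
We first check Bertini's inclusion $\Tan(L,X)\subset L$. The form $\alpha$ vanishes on $I$, and any proper subvariety of $I$ lies locally in the zero set of a non-constant function. So $I$ is isotropic by Lemma \ref{forms}. Lemma \ref{fibres}, applied to the cone $\Lambda$ over $L^\perp$, gives $I_y\subset L$ for general $y\in\Lambda$. The inclusion follows by taking closures.

If $\mult_HX^*\leq m_L$, take $P$ as in Theorem \ref{precise}. Then $P\subset L$, and the line joining $x$ to any point of $P$ contradicts the hypothesis.
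\end{proof}

The hypothesis holds if no line of $X$ meets $L$, which gives Corollary 1.1.6 of \cite{Ab}. It holds for a general point $x$ of a non-degenerate $X$ which is not covered by lines meeting $L$, which gives the statement in the abstract of \cite{Ab}. It also holds whenever $x\notin L$ is an isolated point of $\Tan(H,X)$, however many lines $X$ contains.

\end{document}
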